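\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Rule}

\newcommand{\uivd}{unit interval vertex deletion}
\newcommand{\tO}{\widetilde O}

\title{Unit Interval Vertex Deletion: Subquadratically Many Vertices Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unit interval vertex deletion problem, one is to turn a graph into a unit interval graph by removing at most $k$ vertices. The smallest known kernel, due to Ke et al., has $O(k^4)$ vertices. We give two deterministic kernels. The first has $O(k^2\log^2 k)$ vertices and does not increase the parameter. The second re-encodes the instance, may increase the parameter, and has $k^{3/2}\log^{O(1)}k$ vertices. Both proofs orient the non-edges of the graph, which allows us to replace a vertex of an obstruction while looking at only two of the others.
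\end{abstract}

\section{Introduction}

A \emph{unit interval graph} is the intersection graph of a family of intervals of length one on the real line. An instance of the \emph{\uivd} problem consists of a graph $G$ and an integer $k$, and the question is whether $G$ can be made a unit interval graph by removing at most $k$ vertices. The problem is NP-complete~\cite{LY}.

A \emph{kernelization algorithm} transforms $(G,k)$ in polynomial time into an equivalent instance $(G',k')$ whose size is bounded by a function of $k$. The first polynomial kernel for the problem, by Fomin et al.~\cite{FSV}, has $O(k^{53})$ vertices. Li et al.~\cite{LYCW} lowered this to $O(k^7)$, and Ke et al.~\cite{KCOW} to $O(k^4)$, which to our knowledge is still the best bound (see also~\cite{JKM}). Ke et al.\ require $k'\le k$. Under this requirement we prove the following.

\begin{theorem}\label{thm:one}
The \uivd{} problem has a kernel with $O(k^2\log^2k)$ vertices and $k'\le k$.
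\end{theorem}

The textbook definition~\cite{book} asks only that $k'$ be bounded by a function of $k$. With this freedom we can go well below $k^2$. Throughout, $\tO$ hides factors polylogarithmic in $k$.

\begin{theorem}\label{thm:two}
The \uivd{} problem has a kernel with $\tO(k^{3/2})$ vertices and $k'=\tO(k^{3/2})$.
\end{theorem}

Both algorithms are deterministic. We do not settle the question of Ke et al.\ whether $O(k)$ vertices suffice. We do show that the exponent $3/2$ is optimal for the kind of encoding we use.

Unit interval graphs are the graphs with no induced claw, net, tent, or hole (a cycle of length at least four)~\cite{Roberts,Wegner}. All we need to know about nets and tents is that, like the claw, they have diameter at most three. As in~\cite{KCOW}, we start from an approximate solution $M$, the \emph{modulator}, and from a partition of $G-M$ into a sequence of cliques.

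Our first idea is to work with semiorders instead of forbidden induced subgraphs. Once the non-edges are oriented, every obstruction consists of two pairs of vertices, and only the relations between the two pairs matter. Thus we never need witnesses for triples of modulator vertices, which alone account for $O(k^4)$ vertices in~\cite{KCOW}.

Our second idea is to pick witnesses in $O(\log k)$ rounds, instead of picking $k+1$ of each type. In some round a solution destroys no more witnesses than in all later rounds together. We can then restore the later ones and spend the savings on modulator vertices. The same argument bounds the total size of the separators that are needed for long holes. This gives Theorem~\ref{thm:one}.

For Theorem~\ref{thm:two} we design a procedure that verifies a solution in $\tO(k^{3/2})$ steps, and turn the procedure into a graph. It has no time to read even the edges inside $M$. It can, however, impose any number of clauses with two literals, because these cost only edges. It can also demand that certain induced subgraphs be unit interval graphs. Most of the work is to make these separate demands consistent.

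Re-encoding an instance through a formula with few variables is the method by which Sheng and Xiao~\cite{SX} recently obtained kernels with few elements for $d$-hitting set. Their kernels also increase the parameter, and our Lemma~\ref{lem:contain} is close in spirit to their hashing. Their theorems do not apply here: holes have unbounded size, and in our reduction every clause with more than two literals costs vertices. Exchange arguments have given subquadratic kernels for some problems with finitely many obstructions, such as cluster vertex deletion~\cite{FLLSTZ,BBTW}.

\paragraph{Organization.} Section~\ref{sec:layout} sets up the orientations. Sections~\ref{sec:rules} and~\ref{sec:first} prove Theorem~\ref{thm:one}. Section~\ref{sec:encoding} develops the encoding, and Section~\ref{sec:second} uses it to prove Theorem~\ref{thm:two}. Section~\ref{sec:remarks} discusses its limits.

\section{Layouts and conflicts}\label{sec:layout}

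Graphs are simple and undirected. A \emph{model} of a unit interval graph gives each vertex a real position $p(v)$ so that distinct $u,v$ are adjacent if and only if $|p(u)-p(v)|<1$. We may assume that no two positions differ by an integer. Sorting by position gives a \emph{proper interval ordering}: the ends of any edge and the vertices between them are pairwise adjacent. For a connected graph this ordering is unique up to reversal and permutations of true twins~\cite{Roberts,DHH}.

A \emph{solution} is a set $X$, of any size, such that $G-X$ is a unit interval graph. We assume $k\ge2$, as other instances can be solved directly. The $6$-approximation algorithm of Cao~\cite{Cao} either shows that $(G,k)$ is a no-instance or returns a solution $M$ with $|M|\le6k$. Fix a proper interval ordering $\sigma$ of $H=G-M$; the words ``first'' and ``last'' refer to $\sigma$ by default. The clique partition of~\cite[Section 2]{KCOW} cuts $\sigma$ into cliques $K_1,\dots,K_t$ such that every edge of $H$ lies inside one clique or joins two consecutive ones. From now on a \emph{clique} means one of these, and $K_i=\emptyset$ for other values of $i$.

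When a set $X$ is understood, the vertices outside it are \emph{kept}, and we write
\[
S=M\setminus X,\qquad Y=X\setminus M,\qquad H'=H-Y.
\]
A vertex $c\in S$ \emph{touches} a clique if it has a kept neighbor there. If $X$ is a solution, then $c$ touches at most four cliques, since otherwise it is the center of a claw. The \emph{extreme vertices} of $c$ in $K$ are its first and last kept neighbors and its first and last kept non-neighbors in $K$, as far as they exist.

An \emph{orientation} is a relation $\prec$ that holds in exactly one direction for each pair of distinct nonadjacent vertices, and for no other pair. A \emph{conflict} consists of vertices $x_1,\dots,x_4$, not necessarily distinct, that satisfy one of
\begin{gather}
x_1\prec x_2,\quad x_3\prec x_4,\quad x_1\not\prec x_4,\quad x_3\not\prec x_2;\label{eq:c4}\\
x_1\prec x_2,\quad x_2\prec x_3,\quad x_1\not\prec x_4,\quad x_4\not\prec x_3.\label{eq:claw}
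\end{gather}
Its \emph{sides} are $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Orienting the non-edges of a model from left to right gives a transitive orientation without conflicts. The converse is the representation theorem for semiorders.

\begin{proposition}[\cite{SS,Roberts}]\label{prop:ss}
A graph that has an orientation without conflicts is a unit interval graph.
\end{proposition}

If $\prec$ is transitive, then the vertices of a conflict are distinct. They induce a four-cycle in case~\eqref{eq:c4}, and a claw with center $x_4$ in case~\eqref{eq:claw}.

The \emph{thresholds} of a vertex $u$ are the sets $L(u)=\{x:x\prec u\}$ and $R(u)=\{x:u\not\prec x\}$. We say that they have \emph{type} $L$ and $R$, and that $u$ is their \emph{owner}. Inspection of \eqref{eq:c4} and \eqref{eq:claw} shows the following.
\begin{itemize}
\item[($*$)] Each vertex of a conflict occurs in two conditions. They say that it is inside a threshold of one vertex of the opposite side, and outside a threshold of the other.
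\end{itemize}

A \emph{layout} for $X$ has three parts. The first is a partition of the cliques into \emph{segments} of consecutive cliques, such that no edge of $H'$ joins two segments. The second is an ordering $\pi$ of $V(H)$, obtained from $\sigma$ by permuting the segments and reversing some of them. The third is a \emph{pivot} for each $c\in S$, which is a boundary between two cliques in $\pi$ or an end of $\pi$. A layout orients the non-edges of $H'$ according to $\pi$. For a non-neighbor $w\in V(H')$ of $c\in S$, it sets $w\prec c$ if $w$ precedes the pivot of $c$, and $c\prec w$ otherwise.

Since $\pi$ is a proper interval ordering of $H'$, the thresholds of vertices of $H'$ meet $H'$ in prefixes of $\pi$. The orientation is transitive and has no conflict inside $H'$.

\begin{lemma}\label{lem:layout}
For every model of $G-X$ there is a layout that orients each non-edge with an end in $H'$ as the model does.
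\end{lemma}
\begin{proof}
Use one segment for each component of $H'$. The components occupy disjoint parts of the model, and we order the segments accordingly. By the uniqueness of proper interval orderings, one of the two directions of each segment agrees with the model on all its non-edges. Finally, if $x\prec c\prec y$ in the model, with $c\in S$ and $x,y\in V(H')$, then $x\prec y$. So the clique of $x$ strictly precedes that of $y$, and $c$ has a suitable pivot.
\end{proof}

Consider an orientation of $G-X$ that extends a layout. For $c\in S$ and each threshold $\theta$ of $c$, take the $\pi$-last vertex of $H'$ inside $\theta$ and the $\pi$-first vertex of $H'$ outside $\theta$. These at most four vertices are the \emph{guards} of $c$. Each is an extreme vertex of $c$ in its clique.

\begin{lemma}\label{lem:guard}
Let $c\in S$. If one side of a conflict is $\{c,z\}$ with $z\in V(H')$, then any vertex of $H'$ on the other side can be replaced by a guard of $c$. If $c$ and two vertices of $H'$ violate transitivity, then so do $c$ and two of its guards.
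\end{lemma}
\begin{proof}
By ($*$), the vertex is either inside a threshold of $c$ and outside one of $z$, or the other way around. In the first case move it forward in $\pi$ to the last vertex inside the threshold of $c$. In the second move it backward to the first vertex outside that threshold. The condition involving $z$ survives, because the thresholds of $z$ are prefixes. The same moves prove the second statement.
\end{proof}

\section{The reduction rules}\label{sec:rules}

Each rule removes at least one vertex, and after each application we recompute $M$ and the cliques. A clique is \emph{heavy} for $c\in M$ if it contains more than $k$ neighbors of $c$. The neighbors of $c$ in the other cliques are its \emph{light neighbors}.

\begin{reduction}\label{r:star}
If $c\in M$ has five heavy cliques or more than $5k$ light neighbors, remove $c$ and decrease $k$ by one.
\end{reduction}

This is safe, because such a vertex still touches five cliques after any $k$ other vertices are deleted.

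For $v\in V(H)$, let $C(v)$ be the set of neighbors of $v$ in $H$ that come after $v$. It lies within two consecutive cliques. We call it a \emph{cut at $K_i$} if $v\in K_{i-1}\cup K_i$. The clique $K_i$ is \emph{quiet} for $X$ if no vertex of $M\setminus X$ has a neighbor, kept or not, in $K_{i-2}\cup\dots\cup K_{i+2}$.

\begin{lemma}\label{lem:quiet}
Let $X$ be a solution for which $K_a,\dots,K_b$ are quiet.
\begin{enumerate}
\item[(i)] For every $v\in K_{a-1}\cup\dots\cup K_b$, the set $(X\setminus(K_a\cup\dots\cup K_b))\cup C(v)$ is a solution.
\item[(ii)] If $a=b$ and $X$ contains no cut at $K_a$, then $X\setminus K_a$ is a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a forbidden induced subgraph that avoids $X\setminus(K_a\cup\dots\cup K_b)$. It contains a vertex $w\in K_a\cup\dots\cup K_b$ and a vertex $z\in M\setminus X$. Their distance in $W$ is at least four, so $W$ is a hole. The maximal subpath $Q$ of $W$ in $H$ through $w$ is induced, hence monotone in $\sigma$. Its ends have neighbors in $M\setminus X$. Thus it starts before $K_{a-2}$, ends after $K_{b+2}$, and visits every clique in between.

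The first vertex of $Q$ after $v$ belongs to $C(v)$, which proves (i). For (ii), start at a vertex of $Q$ in $K_{a-1}$, and keep moving to a later kept neighbor until $K_{a+1}$ is reached. This is possible because $X$ contains no cut at $K_a$. The walk bypasses $W\cap K_a$, which is contained in $Q$. Hence the two neighbors of $z$ on $W$ are joined in $G-X$ by a path with no inner vertex in $N[z]$. This gives a hole in $G-X$, a contradiction.
\end{proof}

The next rule is a variant of \cite[Rule 3]{KCOW}, which goes back to~\cite{CM}; we minimize over a slightly larger family of separators. To \emph{contract} $K_j$ is to remove it and join all its neighbors in $K_{j-1}$ to all its neighbors in $K_{j+1}$. This leaves $H$ a unit interval graph \cite[Proposition 2.4]{KCOW}.

\begin{reduction}\label{r:contract}
Suppose that nine nonempty cliques $K_{i-4},\dots,K_{i+4}$ have no neighbor in $M$. Choose $v\in K_{i-2}\cup\dots\cup K_{i+1}$ with $|C(v)|$ minimum, and $j\in\{i-1,i,i+1\}$ with $K_j\cap C(v)=\emptyset$. Contract $K_j$.
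\end{reduction}

\begin{lemma}
Rule~\ref{r:contract} is safe.
\end{lemma}
\begin{proof}
Some minimum solution of $G$ avoids $K_j$. Indeed, if a minimum solution contains no cut at $K_j$, we use Lemma~\ref{lem:quiet}(ii). Otherwise it has at least $|C(v)|$ vertices in $K_{i-2}\cup\dots\cup K_{i+2}$, and we use Lemma~\ref{lem:quiet}(i).

Now let $X$ avoid $K_j$, and let $G'$ be the new graph. In both graphs every forbidden induced subgraph meets $M$, and $K_{j-1},K_j,K_{j+1}$ have distance at least four from $M$. So $G-X$ and $G'-X$ have the same claws, nets, and tents. A vertex $z\in M$ is on a hole if and only if two nonadjacent neighbors of $z$ are joined by a path with no inner vertex in $N[z]$. The contraction does not affect this property.
\end{proof}

Let $h=\lceil\log_2 6k\rceil+2$. We use the following fact twice.

\begin{proposition}\label{prop:half}
For integers $a_1,\dots,a_h$ between $0$ and $6k$, there is $j$ with $a_j\le\sum_{l>j}a_l$.
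\end{proposition}
\begin{proof}
Otherwise $a_h\ge1$ and the suffix sums at least double at each step, so $a_1>2^{h-2}\ge6k$.
\end{proof}

The \emph{weight} $\tau_i$ of $K_i$ is the minimum of $k$ and the sizes of the cuts at $K_i$. Declare all cliques \emph{free}, and run $h$ rounds of the following process. Each $c\in M$ in turn takes free cliques in which it has a neighbor, one at a time; a taken clique is no longer free. It stops and \emph{succeeds} once the weight it has taken in this round exceeds $7k$. It \emph{fails} if it runs out of such cliques before that. At the end of the round, every clique within two places of a non-free clique also becomes non-free.

\begin{reduction}\label{r:rounds}
If $c\in M$ succeeds in round $h$, remove $c$ and decrease $k$ by one.
\end{reduction}

\begin{lemma}
Rule~\ref{r:rounds} is safe.
\end{lemma}
\begin{proof}
Let $X$ be a solution with $|X|\le k$. Let $a_l$ count the vertices of $S$ that succeed in round $l$, and take $j$ from Proposition~\ref{prop:half}. Add to $X$ the $a_j$ vertices of $S$ that succeed in round $j$, obtaining $X_1$. A vertex that fails once fails ever after, so $c\in X_1$. Every vertex of $M\setminus X_1$ has failed in round $j$, and hence all cliques taken after round $j$ are quiet for $X_1$.

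If $X$ contains a cut at $K_i$, then $\tau_i\le|X\cap(K_{i-1}\cup K_i\cup K_{i+1})|$. These cliques therefore have total weight at most $3k$. Suppose that $u\in S$ succeeds in round $l>j$. The cliques it touches have weight at most $4k$. So in this round it takes a clique that it does not touch and at which $X$ contains no cut. This clique meets $X$, as it contains a neighbor of $u$. We obtain $\sum_{l>j}a_l\ge a_j$ distinct cliques in this way, and Lemma~\ref{lem:quiet}(ii) lets us remove them from $X_1$ one by one. The resulting solution contains $c$ and has size at most $k$.
\end{proof}

An instance is \emph{reduced} if no rule applies. Then the budget $k$ can be replaced by much smaller local budgets.

\begin{lemma}\label{lem:budget}
For a reduced instance we can compute integers $b_1,\dots,b_t$ with $\sum_i(b_i+1)=O(k^2\log^2k)$ and the following property. If $M\subseteq B\subseteq V(G)$, and $X$ is a minimum solution of $G[B]$ with $|X|\le k$, then $|X\cap K_i|\le b_i$ for all $i$.
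\end{lemma}
\begin{proof}
Let $\rho=2h+8$. Let $d_i$ be the number of vertices of $M$ with a neighbor within $\rho+2$ places of $K_i$, and let $K_{i'}$ be a clique of least weight within $\rho$ places of $K_i$. Set $b_i=\min\{k,d_i+\tau_{i'}\}$.

Suppose that $b_i<k$. Add those $d_i$ vertices and $V(G)\setminus B$ to $X$. Apply Lemma~\ref{lem:quiet}(i) to the cliques from $K_i$ to $K_{i'}$ and a smallest cut at $K_{i'}$, and intersect the result with $B$. This is a solution of $G[B]$ of size at most $|X|-|X\cap K_i|+b_i$. The property follows.

By Rule~\ref{r:star}, each vertex of $M$ has neighbors in $O(k)$ cliques. Thus $\sum_i d_i=O(k^2\rho)$, and $t=O(k^2)$ by Rule~\ref{r:contract}. If $t\le8$ we are done. Otherwise every clique is within eight places of one with a neighbor in $M$. By Rule~\ref{r:rounds} the latter is not free after round $h$, so it is within $2h$ places of a taken clique. The taken cliques have total weight at most $6k\cdot8k\cdot h$. Hence $\sum_i\tau_{i'}=O(k^2h\rho)$.
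\end{proof}

\section{The first kernel}\label{sec:first}

Let $(G,k)$ be reduced. A vertex of $H$ is \emph{plain} if it is not a light neighbor of any vertex of $M$. The \emph{candidates} of $c\in M$ are its light neighbors, together with its first and last $k+1$ neighbors and its first and last $k+1$ non-neighbors in every clique that is heavy for $c$ or next to such a clique. Whenever fewer vertices exist than we ask for, we take all of them. Each $c$ has $O(k)$ candidates.

We first mark $M$, all candidates, and the first and last $b_i+1$ plain vertices of each $K_i$. We then run $h$ rounds. In each round, each of the following \emph{requests} in turn marks one vertex, if a suitable one exists. The owner of the request is $c$.
\begin{enumerate}
\item For each clique $K$, each two (possibly equal) vertices $c,c'\in M$ for which $K$ is heavy, and each pattern of adjacency to $c,c'$: an unmarked vertex of $K$ with this pattern.
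\item For each $c\in M$, each candidate $x$ of $c$, each of the two boundaries of the interval $N_H[x]$ of $\sigma$, and each side of that boundary: the unmarked vertex on that side closest to the boundary.
\end{enumerate}
There are $O(k^2)$ requests, so the set $B$ of marked vertices has size $O(k^2\log^2k)$. The next lemma completes the proof of Theorem~\ref{thm:one}.

\begin{lemma}
If $(G[B],k)$ is a yes-instance, then so is $(G,k)$.
\end{lemma}
\begin{proof}
Take a minimum solution of $G[B]$, let $a_l$ count its vertices marked in round $l$, and take $j$ from Proposition~\ref{prop:half}. Remove from the solution all vertices marked after round $j$. For each of its vertices marked in round $j$, add the owner of the request. Call the result $X$; then $|X|\le k$. Let $U$ be the set of kept vertices that are marked by the end of round $j$. It avoids the original solution, so $G[U]$ is a unit interval graph. Moreover:
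\begin{enumerate}
\item[(a)] A vertex marked in round $j$ by a request whose owner is in $S$ belongs to $U$.
\item[(b)] $U$ contains the first and last kept vertex of each clique, and all extreme vertices of each $c\in S$. Indeed, such a vertex is a candidate, or it is the first or last kept plain vertex of its clique, in which case Lemma~\ref{lem:budget} applies.
\item[(c)] For $u,v\in S$ and a kept $w\in K$, some vertex of $U\cap K$ has the same adjacency to $u,v$ as $w$. Indeed, if $w\notin U$ then $w$ is plain. If $K$ is heavy for neither of $u,v$, take its first kept plain vertex. Otherwise apply (a) to the request of the first kind for those of $u,v$ for which $K$ is heavy.
\end{enumerate}

Fix a model of $G[U]$ and a layout for it from Lemma~\ref{lem:layout}. An edge of $H'$ between $K_i$ and $K_{i+1}$ implies one between the last kept vertex of $K_i$ and the first kept vertex of $K_{i+1}$. So by (b) this is also a layout for $X$. Orienting the non-edges inside $S$ by the model, we get an orientation of $G-X$ that agrees with the model on $U$.

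It is transitive: a violation with one vertex in $S$ can be moved into $U$ by Lemma~\ref{lem:guard} and (b), and one with two vertices in $S$ by (c). Similarly, a conflict with a side contained in $S$ can be moved into $U$ by (c), and one with exactly one vertex of $S$ on each side by Lemma~\ref{lem:guard}.

There remains a conflict with sides $\{c,w\}$ and $\{x,y\}$ in which only $c$ is in $S$. We may assume that $x,y$ are guards of $c$ and that $w\in K\setminus U$. One of $x,y$ is a candidate of $c$. This is clear if one of them is adjacent to $c$. If not, the conflict is a claw with center $w$; then $K$ is heavy for $c$, and $x,y$ lie in $K$ or next to it.

Let $x$ be the candidate. By ($*$) and symmetry, assume that $w$ is inside a threshold $\theta$ of $x$ and outside a threshold of $y$. We may replace $w$ by any $\pi$-later vertex of $H'$ in $\theta$. If the $\pi$-last kept vertex of $K$ is in $\theta$, we use it. Otherwise a boundary of $N_H[x]$ lies between $w$ and that vertex; take the one nearest to $w$. In round $j$, a request owned by $c$ marked a vertex between $w$ and this boundary. That vertex is in $\theta$, and it is in $U$ by (a).

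In every case we get a conflict inside $U$, which is impossible. By Proposition~\ref{prop:ss}, $X$ is a solution of $G$.
\end{proof}

\section{The encoding}\label{sec:encoding}

We repeat the algorithm of Theorem~\ref{thm:one} until it removes no vertex. The instance is then reduced and has $\tO(k^2)$ vertices. Let $r=\lceil\sqrt k\rceil$; our goal is $\tO(r^3)$ vertices.

A \emph{verifier} is a nondeterministic random-access program with words of $O(\log k)$ bits. It receives $\tO(r^3)$ words of data, runs for $\tO(r^3)$ steps, and either rejects or assigns values to $\tO(r^3)$ Boolean variables. It comes with any number of \emph{$2$-clauses} on these variables, and with an \emph{auxiliary graph} whose vertices are some of the variables. The data, the clauses, and the graph must be computable from $(G,k)$ in polynomial time. A run \emph{accepts} if it does not reject, its assignment satisfies the $2$-clauses, and the true vertices of the auxiliary graph induce a unit interval graph. Several auxiliary graphs can be combined by disjoint union.

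\begin{lemma}\label{lem:encode}
From a verifier we can build in polynomial time an instance of \uivd{} with $\tO(r^3)$ vertices that is a yes-instance if and only if some run accepts.
\end{lemma}
\begin{proof}
A nondeterministic random-access computation of $T$ steps can be expressed by a 3-CNF formula of size $T\log^{O(1)}T$, constructible in polynomial time~\cite{Cook,GS,Robson}. Thus there is a 3-CNF formula $\Phi$ of size $\tO(r^3)$, with additional variables, such that an assignment extends to one satisfying $\Phi$ exactly when some run produces it.

Form the usual vertex cover graph $Q$. It has an edge between the two literals of each variable, and for each clause of $\Phi$ a triangle whose corners are joined to the respective literals. Add an edge between the literals of each $2$-clause. Attach two pendant vertices to each vertex of $Q$. Finally add the auxiliary graph, and for each of its vertices $v$ a vertex $v^*$ adjacent to $v$, to the literal $\neg v$ of $Q$, and to two new pendant vertices. The budget is one for each variable, two for each triangle, and one for each auxiliary vertex.

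Given an accepting run, delete the true literals and two corners of each triangle so as to cover $Q$. For each auxiliary $v$, delete $v^*$ if $v$ is true and $v$ otherwise. What remains consists of the true auxiliary vertices and of paths on at most three vertices.

Conversely, consider a solution within the budget. A variable edge with its pendant vertices needs one deletion, a triangle with its pendant vertices needs two, and the claw formed by $v^*$, $v$, and the pendant vertices of $v^*$ needs one. So these numbers are exact. In the first two gadgets no pendant vertex is deleted, since otherwise a claw remains. An edge of $Q$ with both ends kept would now give a claw. Hence the deleted literals satisfy $\Phi$ and the $2$-clauses. If an auxiliary vertex $v$ is true, then $\neg v$ is kept, and deleting $v$ would leave a claw at $v^*$. So all true auxiliary vertices are kept.
\end{proof}

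We next show how $2$-clauses give the verifier access to large amounts of data. We use the dispersers of Ta-Shma, Umans, and Zuckerman~\cite{TUZ}. For all $s\le N$, they give a bipartite graph with $N$ left vertices, left degree $\Delta=\log^{O(1)}N$, and $\Omega(s\Delta/\log^3N)$ right vertices, in which any $s$ left vertices are together adjacent to at least half of the right side. Neighbors can be computed in time $\log^{O(1)}N$. The right side has at most $2s\Delta$ vertices. Replace each right vertex by polylogarithmically many copies, so that any $s$ left vertices have $2s$ neighbors, and combine the graphs for all powers of two $s\le q$. This yields the following.

\begin{proposition}\label{prop:buckets}
For $q,N\le k^{O(1)}$, each of $N$ objects can be assigned $\tO(1)$ out of $\tO(q)$ buckets, computable in $\tO(1)$ time, so that any $s\le q$ objects together have at least $s$ buckets.
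\end{proposition}

A \emph{table} is a set of entries computed in polynomial time from the instance. Each entry is a string of words that begins with its name.

\begin{lemma}\label{lem:lookup}
A verifier can retrieve up to $q$ entries of its choice, of total length $\tO(r^3)$, from a table of $N$ words, provided that $qN=\tO(r^6)$.
\end{lemma}
\begin{proof}
Pad the lengths to powers of two and treat each length $s$ separately. There are $O(N/s)$ such entries, and at most $q_s\le q$ of them are wanted, where $q_ss=\tO(r^3)$. Put the entries into buckets by Proposition~\ref{prop:buckets} with parameter $q_s$. By Hall's theorem it suffices to retrieve one entry from each bucket.

Arrange the $n_b$ entries of bucket $b$, with repetitions, in a grid with $\lceil\sqrt{n_bs}\rceil$ rows and $\lceil\sqrt{n_b/s}\rceil$ columns. Use a variable for each row, and one for each triple of a column, a bit position, and a bit value. The verifier guesses a row, a column, and the content of the entry, and sets the corresponding variables. A $2$-clause forbids each combination of a row and a triple that misstates a bit. The cost is $\tO(\sqrt{n_bs}+s)$. Since $\sum_bn_b=\tO(N/s)$, the Cauchy--Schwarz inequality bounds the total by $\tO(\sqrt{q_sN}+q_ss)=\tO(r^3)$.
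\end{proof}

\begin{lemma}\label{lem:contain}
Fix a family of $\tO(r^3)$ subsets of $V(H)$. A verifier that holds a set $Y\subseteq V(H)$ with $|Y|\le k$ can select any members of the family and test that they are all contained in $Y$.
\end{lemma}
\begin{proof}
It rejects if it selects a set of size more than $k$, so assume that there are no such sets. Each set has a variable saying that it is selected. Only $\tO(r^3)$ vertices lie in more than $r^2$ sets. Each of these gets a variable for its membership in $Y$, and $2$-clauses deal with it. Call the other vertices \emph{rare}.

Write the vertices as numbers of $m=O(\log k)$ bits. Apply Proposition~\ref{prop:buckets} with $q=r$ to all strings of length at most $m$, and let $\Delta$ bound the number of buckets of a string. A vertex \emph{belongs} to the buckets of all its prefixes. A bucket is \emph{full} if more than $s=(m+1)\Delta r$ vertices of $Y$ belong to it, so fewer than $r$ buckets are full. A string is \emph{doubtful} if all buckets of all its prefixes are full. There are fewer than $r$ doubtful strings. They are closed under taking prefixes, so a tree search finds them in $\tO(r)$ time. For each rare doubtful vertex outside $Y$, the verifier retrieves the list of sets containing it and tests that none is selected. Lemma~\ref{lem:lookup} applies, as the table has $\tO(r^5)$ words and each entry has $O(r^2)$.

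For the remaining vertices, use a variable $(b,\alpha,\beta)$ for each bucket $b$, each of the first $sm+1$ primes $\alpha$, and each $\beta\in\{0,\dots,\alpha-1\}$. The verifier makes it true exactly when $b$ is full or some $y\in Y$ belonging to $b$ has $y\equiv \beta\pmod\alpha$. This takes $\tO(r^3)$ variables and time. The $2$-clauses say that selecting a set implies $(b,\alpha,w\bmod\alpha)$ for each of its elements $w$, each bucket $b$ to which $w$ belongs, and each $\alpha$. They hold when $w\in Y$. If $w\notin Y$ is not doubtful, then it belongs to a bucket with at most $s$ vertices $y\in Y$. Each difference $w-y$ has at most $m$ prime divisors, so one of the implied variables is false.
\end{proof}

\section{The second kernel}\label{sec:second}

By Lemma~\ref{lem:encode}, Theorem~\ref{thm:two} follows once we have a verifier that guesses a set $X$ with $|X|\le k$ and can accept if and only if $X$ is a solution. We first mark a new set $A$ of $\tO(r^3)$ vertices, small enough for an auxiliary graph. Some marked vertices are \emph{tokens}, each of a single vertex of $M$. Only $r$ vertices can lose $r$ tokens each, and the verifier can afford to spend $\tO(k)$ time on each of those.

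\paragraph{Marking.} Initially only $M$ is marked.

\emph{Step 1.} For each $c\in M$ do the following up to $r$ times: if $c$ has unmarked neighbors in five cliques, mark one in each of five such cliques as tokens of $c$. Call $c$ \emph{wild} if this happens $r$ times. Let $P^+$ be the set of vertices unmarked after this step. The \emph{anchors} of $c$ are its heavy cliques and, unless $c$ is wild, the cliques in which it has a neighbor from $P^+$. Each $c$ has at most eight anchors.

If $c$ has a neighbor in $K$, its two \emph{traces} on $K$ are $K\cap N(c)$ and $K\setminus N(c)$. Traces with different owners count as different. They are \emph{anchored} if $K$ is an anchor of $c$, and \emph{loose} otherwise. There are $O(k)$ anchored traces. Two traces $T,T'$ on $K$ are \emph{close} if their distance $|T\triangle T'|$ is at most $3k$, and \emph{far} otherwise. Their \emph{gap} is the number of anchored traces on $K$ with size between $|T|$ and $|T'|$, inclusive.

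\emph{Step 2.} Give each anchored trace on $K$ at most $O(\log k)$ \emph{centers}, which are subsets of $K$ at distance $O(k\log k)$ from it, so that any two close anchored traces share a center. This is done by ball growing~\cite{AP}, in phases. A phase starts with the set $\mathcal U$ of anchored traces on $K$ not yet served. Pick $Z\in\mathcal U$ and the least $i\ge0$ such that the ball of radius $9k(i+1)$ about $Z$ in $\mathcal U$ is at most twice as large as that of radius $9ki$; then $i=O(\log k)$. Serve the members of the inner ball by giving the center $Z$ to every anchored trace within distance $3k$ of one of them. Remove the outer ball from $\mathcal U$, and repeat until $\mathcal U$ is empty. A phase serves at least half of the unserved traces and gives each trace at most one center.

We also make $\emptyset$ and $K$ centers of the anchored traces within distance $4k$ of them. The \emph{residues} of an anchored trace $T$ are the sets $T\setminus Z$ and $Z\setminus T$ for its centers $Z$. There are $\tO(k)$ residues, each of size $\tO(k)$. Mark every vertex that lies in more than $r$ residues.

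\emph{Step 3.} Each residue in turn marks $2r$ of its unmarked vertices as tokens of the owner of its trace.

\emph{Step 4.} For each $c\in M$ and each anchor $K$ of $c$, mark as tokens of $c$ its first and last $r$ unmarked neighbors and its first and last $r$ unmarked non-neighbors in $K$.

\smallskip
Let $A$ be the set of marked vertices and $P=V(G)\setminus A$. Then $|A|=\tO(r^3)$. A pair of anchored traces on one clique is \emph{listed} if its gap is at most $r$, or if a residue of one contains more than $r$ of the tokens marked by a residue of the other. A token from Step 3 lies in at most $r$ residues. So for each residue, fewer than $2r$ residues contain more than $r$ of its tokens, and there are $\tO(r^3)$ listed pairs.

\begin{lemma}\label{lem:tokens}
Let $T,T'$ be anchored and close, but not listed. If $T\setminus T'$ meets $P$, then it contains $r$ tokens of one of the two owners.
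\end{lemma}
\begin{proof}
For a common center $Z$, the set $T\setminus T'$ is the union of $(T\setminus Z)\setminus(T'\setminus Z)$ and $(Z\setminus T')\setminus(Z\setminus T)$. Let $E\setminus E'$ be one of these that meets $P$. Then $E$ marked $2r$ tokens, and at most $r$ of them are in $E'$.
\end{proof}

\paragraph{The guess.} The verifier guesses $X$ with $|X|\le k$, a layout with $O(k)$ segments, and a position $p(v)$ for each $v\in A'=A\setminus X$, no two differing by an integer. The \emph{level} of $v$ is $\ell(v)=\lfloor p(v)\rfloor$. We orient the non-edges inside $S$ by $p$ and all others by the layout.

From now on thresholds are those of vertices of $S$. Give $L(c)$ the value $p(c)-1$ and $R(c)$ the value $p(c)+1$, and order the thresholds by value. A kept vertex \emph{inverts} $\theta<\theta'$ if it lies in $\theta\setminus\theta'$. A threshold \emph{splits} $K$ if it contains some but not all kept vertices of $K$. Its owner then touches $K$, and on the kept vertices of $K$ it agrees with one trace of its owner, which we call its trace on $K$.

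If $X$ is a solution, the \emph{honest run} takes its guesses from a model of $G-X$ and Lemma~\ref{lem:layout}. We choose the model so that the components disjoint from $S$ lie at the far right, in the order $\sigma$. At most $4|S|$ components of $H'$ have neighbors in $S$, so $O(k)$ segments suffice. Positions need only $O(\log k)$ bits, because only the levels and the order of the fractional parts matter. In the honest run each threshold consists of the vertices to the left of its value, and no vertex inverts anything.

\begin{lemma}\label{lem:gaps}
In the honest run, let $\theta_1<\theta_1'\le\theta_2<\theta_2'\le\cdots$ split $K$, and suppose that the traces of $\theta_i,\theta_i'$ are far for each $i$. Then the gaps of these pairs sum to at most twice the number of anchored traces on $K$.
\end{lemma}
\begin{proof}
Let $s_i=|\theta_i\cap K|$ and $s_i'=|\theta_i'\cap K|$. The thresholds are nested and $|Y|\le k$, so $s_i+2k<s_i'\le s_{i+1}$. The sizes of both traces lie in $[s_i,s_i'+k]$, and no integer is in three of these intervals.
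\end{proof}

We now describe seven tests. Each takes $\tO(r^3)$ time and variables, and the honest run passes all of them. The data of the verifier include $A$, the tokens, the anchors, the listed pairs, and the clique and the interval $N_H[v]$ of each $v\in A\setminus M$. By Lemma~\ref{lem:lookup} it can also make $O(k)$ queries to tables of $\tO(k^2)$ words. We use this without comment for adjacency inside $M$, for the ends of cliques, and for the clique and $N_H[v]$ of other vertices $v$. After sorting $Y$ and the segments, it can count the kept vertices in an interval of $\sigma$ or $\pi$, and find the first or last of them, in $\tO(1)$ time.

\paragraph{Test 1: guards.} The verifier checks the layout by examining the two kept vertices around each boundary between segments in $\sigma$. For each $c\in S$ it guesses the at most four cliques that $c$ touches, and the extreme vertices of $c$ in them. The guess amounts to $O(1)$ statements of the form ``$c$ is adjacent to all (or to none) of the kept vertices in the interval $I$ of $\sigma$.'' These are checked as follows.

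Cut $\sigma$ wherever adjacency to $c$ changes, except that inside a heavy clique we use only the first and last $2k+2$ changes. By Rule~\ref{r:star} this gives $O(k)$ \emph{pieces}. All are uniform with respect to $c$, except possibly one in the middle of each heavy clique. The intervals needed in the honest run avoid the exceptional pieces: at most $2k+1$ changes precede the first kept neighbor or non-neighbor in a clique, likewise from the other end, and a clique with no kept non-neighbor has at most $2k$ changes. Group the pieces into $O(r)$ \emph{blocks} of at most $r$ consecutive pieces, and include the ends of the blocks in the data. For a block inside $I$, Lemma~\ref{lem:contain} tests that its non-neighbors (or neighbors) of $c$ are in $Y$. For the at most two other blocks meeting $I$, the verifier retrieves the list of pieces and checks them by counting. That table has $O(k^2)$ words, and $O(k)$ entries of length $O(r)$ are retrieved in all.

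Outside the cliques touched by $c$, both its thresholds consist of the kept vertices before its pivot. So the verifier can compute the guards of $c$. It tests that $c$ and two of its guards never violate transitivity. It also tests that there is no conflict with sides $\{c,w\}$ and $\{x,y\}$, where $x,y$ are guards of $c$ and $w\in V(H')$. By ($*$), for fixed $x,y$ and fixed roles, the possible $w$ are the kept vertices of an interval of $\pi$.

\paragraph{Test 2: levels.} The verifier ensures three properties of $A'$.

(a) \emph{Adjacent vertices have equal or consecutive levels.} For each $i\in\{0,1,2\}$, label the vertices on levels $j$ and $j+1$ with $j$, for all $j\equiv i\pmod3$. We require that adjacent labeled vertices have equal labels. With a variable for each vertex, bit position, and bit value, this is a set of $2$-clauses. Any two vertices are both labeled for some $i$, so (a) follows.

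(b) \emph{Vertices on the same level are adjacent.} The strong product of a graph with the three-vertex path is a unit interval graph if all components of the graph are complete, and contains a claw otherwise. Two auxiliary copies of this product for $G[A]$ thus ensure that the even levels, and likewise the odd levels, induce a graph with complete components. It remains to check that each level is connected. Its part in $H$ is checked from the data, and its part in $S$ by querying the edges of a path. If both parts are nonempty, the verifier retrieves one edge between them. Edges to light neighbors form a table of $O(k^2)$ words. For the others we use a table for each power of two $g$. It covers the $O(k/g)$ cliques $K$ that are heavy for at least $g$ and fewer than $2g$ vertices, and lists the edges from those vertices to $A\cap K$. It has $\tO(gr^3)$ words. In the honest run a clique meets at most two levels, so $O(k/g)$ queries suffice.

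(c) \emph{If $x\prec y$, then $\ell(x)\le\ell(y)$.} Inside $S$ this is automatic, and inside $H'$ it is checked with suffix minima along $\pi$. For $c\in S$, let $z$ be the $\pi$-first vertex of $H'$ outside $R(c)$. The verifier tests that $\ell(y)\ge\ell(c)$ for all $y\in A'\setminus M$ from $z$ onward. In the honest run, $p(y)>p(z)-1>p(c)$. It treats $L(c)$ symmetrically.

These properties make $\prec$ transitive on $A'$. They also imply, for $u,v\in S$ with $p(u)<p(v)$, that a vertex $x\in A'$ inverting $R(u)<R(v)$ or $L(u)<L(v)$ satisfies, respectively,
\begin{equation}\label{eq:inv}
\begin{aligned}
&x\in N(u)\setminus N[v]\quad\text{and}\quad\ell(u)=\ell(v)=\ell(x)-1,\qquad\text{or}\\
&x\in N(v)\setminus N[u]\quad\text{and}\quad\ell(u)=\ell(v)=\ell(x)+1.
\end{aligned}
\end{equation}
In the first case, for instance, $v\prec x$ gives $\ell(u)\le\ell(v)<\ell(x)$, and then $u\not\prec x$ forces $u$ and $x$ to be adjacent.

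\paragraph{Test 3: groups.} Let $F_0$ be the set of vertices of $S$ with at least $r$ tokens in $Y$. Then $|F_0|\le r$, and by Test 1 every wild vertex of $S$ is in $F_0$. The verifier guesses a partition of the thresholds into $O(r)$ \emph{groups} of consecutive ones, in which each threshold of a vertex of $F_0$ is alone. It ensures that \emph{whenever two thresholds in one group split a clique with anchored traces, these traces are close or listed}. This needs a variable for each anchored trace and each group, and $2$-clauses.

The honest run isolates the thresholds of $F_0$, and otherwise starts a new group only when the next threshold would violate the condition. Each such event is caused by a far pair with gap more than $r$, and these pairs do not overlap. By Lemma~\ref{lem:gaps} there are $O(k/r)=O(r)$ of them.

Let $F$ consist of the owners of the smallest and the largest threshold of each type in each group. Then $F_0\subseteq F$ and $|F|=O(r)$. The thresholds of vertices of $F$ are \emph{pinned}.

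\paragraph{Test 4: the vertices of $F$.} For each $e\in F$ the verifier retrieves a \emph{record} of $\tO(k)$ words: the neighbors of $e$ in $M$, its light neighbors, and its residues with the names of their centers. For all $v\in S\setminus\{e\}$ it tests that $e$ and $v$ are adjacent exactly when $|p(e)-p(v)|<1$. It also tests that there is no conflict with sides $\{e,y\}$ and $\{v,x\}$, where $x$ is a guard of $e$ and $y$ a guard of $v$. All four relations involved are known to it.

For $u\in S$ let $\lambda(u)=|\{e\in F:p(e)<p(u)\}|+|\{e\in F:p(e)\le p(u)\}|$. The verifier ensures that \emph{\eqref{eq:inv} never holds with $\lambda(u)<\lambda(v)$}. We describe this for the first line of \eqref{eq:inv}; the second is symmetric. The auxiliary graph consists of a copy of $G[A]$ and two vertices $(c,a)$ and $(c,a)'$ for each $c\in M$ and each of the $O(r)$ possible values $a$ of $\lambda$. We join
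\begin{itemize}
\item $(c,a)$ to $(d,b)$, and $(c,a)'$ to $(d,b)'$, if $d\in N(c)$;
\item $(c,a)'$ to $(d,b)$ if $d\in N[c]$ and $b\le a$;
\item $(c,a)$ to $x\in A$ if $x\in N(c)$.
\end{itemize}
There is one such graph for each $i\in\{0,1,2\}$. For all levels $j\equiv i\pmod 3$, the verifier makes true the vertices $(c,\lambda(c))$ and $(c,\lambda(c))'$ for $c\in S$ on level $j$, and the vertices of $A'$ on level $j+1$. If the first line of \eqref{eq:inv} holds with $\lambda(u)<\lambda(v)$, we get a claw with center $(u,\lambda(u))$ and leaves $(u,\lambda(u))'$, $(v,\lambda(v))$, and $x$. In the honest run there are no edges between the parts for different $j$. Each part has a proper interval ordering: the primed pairs, then the unprimed pairs, then level $j+1$, each sorted by $p$.

\paragraph{Test 5: consecutive thresholds.} Let $\theta<\theta'$ be consecutive among all thresholds, or among the pinned ones. The verifier tests that every clique with a kept vertex inside $\theta$ and a kept vertex outside $\theta'$ is split by both. For the at most eight cliques touched by the owners this is known from Test 1. For the others it counts the kept vertices between the two pivots. After this, only the at most four cliques split by both can contain an inverting vertex. Let $K$ be such a clique, and $T,T'$ the traces of $\theta,\theta'$ on it.

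(a) \emph{If $\theta,\theta'$ are consecutive and in the same group, the verifier tests that $(T\setminus T')\cap P\subseteq Y$.} The owners are not in $F_0$, so a loose trace of theirs meets $P$ in $\emptyset$ or in $K\cap P$. If one of the traces is loose, then $K$ meets $A$, and the set in question is $\emptyset$, or $K\cap P$, or the intersection of $P$ with an anchored trace. These sets and those of listed pairs number $\tO(r^3)$, and Lemma~\ref{lem:contain} applies. In the remaining case the traces are anchored, close, and not listed. In the honest run $T\setminus T'\subseteq Y$, so the set is empty by Lemma~\ref{lem:tokens}. The verifier confirms its emptiness in a table of the $O(k^2)$ anchored pairs.

(b) \emph{If $\theta,\theta'$ are consecutive pinned thresholds, the verifier tests that $T\setminus T'\subseteq Y$.} There are $O(r)$ such tests. A loose trace differs from $\emptyset$ or $K$ by at most $k$ light neighbors, which are in the record. So if both traces are loose, the test can be done by counting in $\tO(k)$ time. If they are close and at least one is anchored, the records give their differences from a common center, and again $\tO(k)$ time suffices.

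Otherwise they are far and at least one is anchored. For each power of two $g$, make a table of all such pairs with gap in $[g,2g)$ and $|T\setminus T'|\le k$, whose entries list $T\setminus T'$. Each trace has $O(g)$ anchored partners in it, so pairs of anchored traces take $O(gk^2)$ words. Every pair in the table has $|T'\setminus T|>2k$. Hence a loose $T$ has the form $K\cap N(c)$, and a loose $T'$ has the form $K\setminus N(c)$. In both cases the entry lists only light neighbors of $c$ in $K$, so these entries also take $O(gk^2)$ words. By Lemma~\ref{lem:gaps} the honest run makes $O(k/g)$ queries to this table, and their total length is $O(rk)$. Thus Lemma~\ref{lem:lookup} applies.

\paragraph{Test 6: listed pairs.} Suppose that thresholds of $u,v\in S$, with $p(u)<p(v)$, split $K$ and that their traces form a listed pair. The verifier ensures that no $x\in A'$ is in one of the following situations.
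\begin{enumerate}
\item[(i)] Condition \eqref{eq:inv} holds.
\item[(ii)] $p(v)-p(u)>2$, and $x\in N(u)\cap N(v)$.
\item[(iii)] $p(v)-p(u)<2$, $x\notin N[u]\cup N[v]$, and $\ell(u)+1=\ell(x)=\ell(v)-1$. Moreover, $x$ has a kept neighbor in $K$, and $K$ is an anchor of $x$ if $x\in M$.
\end{enumerate}
Each listed pair and each $x\in A$ has $O(1)$ possible states, with a variable for each. The state of a pair says whether it occurs as above, which owner comes first, whether $p(v)-p(u)>2$, and what $\ell(u),\ell(v)$ are modulo $9$. The state of $x$ says whether it is kept, and gives its level modulo $9$. It also says which of its anchors (for $x\in M$), or of the three cliques at and next to $x$ (otherwise), contain a kept neighbor of $x$. The $2$-clauses forbid (i)--(iii), with the equations between levels read modulo $9$. In each situation $u,v,x$ are within distance four of each other in $G-X$. So in the honest run the congruences would be equations, and each situation would contradict the model.

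\paragraph{Test 7: two subgraphs.} Let $D$ consist of the first and last kept vertex of $K\cap P$, for every clique $K$ that is touched by a vertex of $S\setminus F_0$ or is next to such a clique. Then $|D|=O(k)$. The verifier ensures that \emph{$G[A']$ and $G[(A'\setminus F_0)\cup D]$ are unit interval graphs}. For the first, the auxiliary graph is $G[A]$.

For the second, note that a clique touched by $c\in S\setminus F_0$ meets $A$, by Step 1 or Step 4. Take two \emph{placeholders} for each clique that meets $A$ or is next to one that does. A vertex of $H$ has neighbors in at most three cliques, and a vertex of $M$ that is not wild has neighbors from $P$ only in its anchors. So each vertex of $A$ and each placeholder needs to be adjacent to only $O(1)$ placeholders, known in advance. The auxiliary graph has a copy of it for each subset of these. Copies of two vertices of $A$ are joined as in $G$. A copy of $a\in A$ is joined to the copies of the placeholders in its subset. Copies of two placeholders are joined if each is in the subset of the other.

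The verifier finds $D$ from $A$ and $Y$, determines its adjacencies, and makes the right copies true. Adjacency between $D$ and $S\setminus F_0$ is read from a table of $O(k^2)$ words, covering each $c\in M$ and the first and last $k+1$ vertices of $P$ in each anchor of $c$.

\medskip
This completes the verifier. The following lemma finishes the proof of Theorem~\ref{thm:two}.

\begin{lemma}
If a run accepts, then its set $X$ is a solution.
\end{lemma}
\begin{proof}
Two consecutive thresholds are in the same group or are both pinned. Hence Tests 4 and 5 give the following facts.
\begin{enumerate}
\item[(F1)] No kept vertex of $P\cup F$ inverts any pair of thresholds.
\item[(F2)] No kept vertex inverts a pair of pinned thresholds.
\item[(F3)] No vertex of $A'$ inverts two thresholds of the same type whose owners have different values of $\lambda$.
\end{enumerate}

We first show that $\prec$ is transitive. Triples inside $H'$ cause no trouble. Those with one vertex in $S$ are covered by Test 1 and Lemma~\ref{lem:guard}, and those inside $A'$ by Test 2. So let $u,v\in S$ and $w\in P$. If $u\prec v\prec w$ or $w\prec u\prec v$, the conclusion is an instance of (F1). If $u\prec w\prec v$, then (F1) gives $R(u)<L(v)$, that is, $p(v)-p(u)>2$. Then $u\prec v$ by Test 2(a).

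Suppose that there is a conflict. Every conflict induces a claw or a four-cycle, so it is connected and does not lie in either graph of Test 7. By Test 1 and Lemma~\ref{lem:guard}, it has at least two vertices in $S$.

\emph{Case 1: each side has exactly one vertex of $S$.} Call these $u$ and $v$. By Lemma~\ref{lem:guard} we may assume that each of the other two vertices is a guard of the vertex of $S$ opposite to it. By Test 4, $u,v\notin F$. Suppose that one of these guards, say the guard $w$ of $u$, lies in $K\cap P$. Then $K$ is not an anchor of $u$: otherwise, as $w$ is extreme, $r$ tokens of $u$ from Step 4 would be deleted. So $u$ has no neighbor in $K\cap P$, and $w$ is the first or last kept vertex of $K\cap P$. Since the conflict is connected, $u$ or $v$ touches $K$ or a clique next to it. Thus $w\in D$. The conflict therefore lies in $(A'\setminus F_0)\cup D$, a contradiction.

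\emph{Case 2: one side is $\{u,v\}\subseteq S$, with $p(u)<p(v)$.} By ($*$), each of the other two vertices separates a threshold of $u$ from a threshold of $v$. One of them lies in the threshold of $u$, and the other in that of $v$. There are two possibilities. In the \emph{mixed} one, the conflict has form \eqref{eq:claw} with $u=x_1$ and $v=x_3$, and both vertices separate $R(u)$ from $L(v)$. In the \emph{unmixed} one, each separates two thresholds of the same type. Either way one of the two, say $x$, inverts the pair it separates. By (F1), $x\in A'\setminus F$. The other vertex $w$ is then in $P$, by Test 7. Let $K$ be its clique, and let $\theta<\theta'$ be the pair it separates. By (F1), $w\in\theta'\setminus\theta$.

\emph{Case 2.1: $\theta$ and $\theta'$ are in different groups.} Let $\eta$ be the largest threshold of the type of $\theta$ in the group of $\theta$, and $\eta'$ the smallest of the type of $\theta'$ in the group of $\theta'$. Both are pinned, and $\theta\le\eta<\eta'\le\theta'$. In the unmixed case the owner of $\eta$ shows that $\lambda(u)<\lambda(v)$, so $x$ contradicts (F3). In the mixed case $x$ inverts $\theta<\theta'$, and hence one of the pairs $(\theta,\eta)$, $(\eta,\eta')$, $(\eta',\theta')$. A vertex of $F$ shares its value of $\lambda$ with no other vertex, so this contradicts (F2) or (F3).

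\emph{Case 2.2: $\theta$ and $\theta'$ split $K$, and their traces are listed.} In the unmixed case $x$ is in situation (i) of Test 6. In the mixed case with $R(u)<L(v)$, we have $x=x_4$, the center of the claw, which is situation (ii). In the mixed case with $L(v)<R(u)$, we have $u\prec x\prec v$, and $w$ is the center. So $x$ has a kept neighbor in $K\cap P$. If $x\in M$, then $x$ is not wild, and $K$ is an anchor of $x$. As $p(v)-p(u)<2$, the levels of $u,x,v$ are consecutive. This is situation (iii).

\emph{Case 2.3: neither of the above.} Now $\theta,\theta'$ share a group, so $u,v\notin F_0$. It suffices to find a vertex of $K\cap(A'\cup D)$ in $\theta'\setminus\theta$, because it can replace $w$ and give a conflict in $(A'\setminus F_0)\cup D$. Each of the two thresholds either splits $K$ with an anchored trace, or contains all or none of the kept vertices of $K\cap P^+$.
\begin{itemize}
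\item If both are of the first kind, their traces are close by Test 3. Lemma~\ref{lem:tokens} gives $r$ tokens of $u$ or of $v$ in the trace of $\theta'$ and outside that of $\theta$. One of them is kept.
\item If exactly one is of the first kind, its owner has $r$ tokens from Step 4 in $K\cap P^+$ with the same adjacency to it as $w$. One of them is kept.
\item If neither is, any kept vertex of $K\cap P$ will do. Since the conflict is connected and avoids $F_0$, a vertex of $S\setminus F_0$ touches $K$ or a clique next to it. So $D$ contains such a vertex.
\end{itemize}

Thus there is no conflict, and $G-X$ is a unit interval graph by Proposition~\ref{prop:ss}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The verifier uses only three facts about the instance: it has $\tO(k^2)$ vertices, $|M|\le6k$, and Rule~\ref{r:star} does not apply. It then recognizes \emph{all} solutions of size at most $k$. For this task the exponent $3/2$ cannot be improved.

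\begin{proposition}
For $k=3N$ there are $2^{N^3}$ graphs on a common vertex set that have these three properties and pairwise different families of solutions of size at most $k$.
\end{proposition}
\begin{proof}
Let $H$ be the complete graph on $w_0$ and the vertices $w_{il}$, and let $M$ consist of the vertices $a_i$ and $b_j$, where $1\le i,j,l\le N$. Join $a_i$ to every $b_j$ and to $w_{i1},\dots,w_{iN}$, and join every $b_j$ to $w_0$. Choose the $N^3$ possible edges $b_jw_{il}$ arbitrarily.

Given $i,j,l$, delete $M\setminus\{a_i,b_j\}$ and all $w_{il'}$ with $l'\ne l$. If $b_jw_{il}$ is not an edge, then $a_ib_jw_0w_{il}$ is a hole. If it is, then $a_i,b_j,w_{il}$, followed by the other neighbors of $b_j$ and then by the rest, is a proper interval ordering. So the solutions determine the graph.
\end{proof}

A verifier whose time, data, and number of variables are at most $s$ is described by $\tO(s^2)$ bits, so on these graphs it needs $s\ge k^{3/2}/\log^{O(1)}k$. This is not a lower bound for kernels, which need to preserve only the answer. It shows that a smaller exponent by this method requires discarding more solutions, as the exchange arguments of Sections~\ref{sec:rules} and~\ref{sec:first} do. The existence of a kernel with $O(k)$, or even $\tO(k)$, vertices remains open, as does that of a subquadratic kernel with $k'\le k$.

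We have not tried to match the $O(nm+n^2)$ running time of~\cite{KCOW}, where $n$ and $m$ count the vertices and edges of the input. We claim only that both algorithms run in polynomial time.

\end{document}
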